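# A 22/15 Approximation for TSP on All Cycle Cut Instances

Claude

*Autonomous unpublished manuscript*

**Abstract.** We round any solution of the Held–Karp relaxation to a tour that pays a factor $22/15$ on the edges of cycle cuts and a factor $2$ on the edges of degree cuts. For cycle cut instances this bounds the integrality gap by $22/15$, with no half-integrality assumption.

## 1 Introduction

The metric traveling salesperson problem (TSP) asks for a cheapest Hamiltonian cycle on a set $V$ of $n\ge 3$ cities, under symmetric nonnegative costs $c$ that obey the triangle inequality. By shortcutting, it suffices to find a connected spanning multigraph with all degrees even. We call such a multigraph a *tour*. The standard lower bound on its cost is the Held–Karp relaxation:

$$
\min\ c(x)\quad\text{s.t.}\quad x(\delta(v))=2\ \ \forall v\in V,\qquad x(\delta(S))\ge 2\ \ \forall\, \emptyset\ne S\subsetneq V,\qquad x\ge 0. \tag{1}
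$$

The algorithm of Christofides and Serdyukov [Chr76, Ser78] finds a tour of cost at most $\frac32c(x)$ [Wol80], and the integrality gap is conjectured to be $\frac43$. Karlin, Klein and Oveis Gharan [KKO21, KKO22] improved the ratio and the gap to $\frac32-10^{-36}$. Gurvits, Klein and Leake [GKL24] raised the improvement to $10^{-34}$.

Larger improvements are known for restricted costs, such as graph metrics [MS16, SV14], and for restricted values of $x$. For half-integral $x$, Klein and Taziki [KT25] obtain $1.49776$. For half-integral *cycle cut* instances, Jin, Klein and Williamson obtain $\frac43$, which is tight [JKW25], and show that the max entropy algorithm achieves $\frac{10}{7}$ [JKW26]. Both of their proofs track the parities of the four half-edges that leave a minimum cut, so they depend on half-integrality.

We allow arbitrary costs and arbitrary values of $x$. Call a set $S$ *tight* if $x(\delta(S))=2$, and fix a root $r\in V$. A *hierarchy* is a laminar family of tight subsets of $V-r$ that contains $V-r$ and all its singletons. Every feasible $x$ has one. In the terminology of [KKO21], a member with two children is a *triangle* and a member with more children is a *degree cut*. An edge joining two children of a triangle is a *bottom edge*, and an edge joining two children of a degree cut is a *top edge*. Let $c_{\rm top}(x)$ be the sum of $c_ex_e$ over the top edges.

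**Theorem 1.1.** *Given a feasible solution $x$ of (1) and a hierarchy for $x$, a deterministic polynomial time algorithm finds a tour of cost at most*
$$\tfrac{22}{15}\,c(x)+\tfrac{8}{15}\,c_{\rm top}(x).$$

Call $x$ a *cycle cut point* if it has a hierarchy with no degree cuts. This includes the instances of [JKW25].

**Corollary 1.2.** *Every cycle cut point $x$ can be rounded in polynomial time to a tour of cost at most $\frac{22}{15}c(x)=(\frac32-\frac1{30})c(x)$. In particular this holds for every extreme point of (1) with $2n-3$ edges in its support, the largest number possible.*

The class therefore contains Pritchard's extreme points, whose denominators grow exponentially [Pri10]. To our knowledge, the best published bound for it was the general one, $\frac32-10^{-34}$.

These results fall short of improving the ratio for general metric TSP. Theorem 1.1 beats $\frac32$ only when top edges carry less than $\frac1{16}$ of the cost. It also does not reach $\frac43$, so for half-integral cycle cut points the bound of [JKW25] remains better.

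The proof has a second consequence. It is conjectured that every fractionally $k$-edge-connected graph can be rounded to a $(k-1)$-edge-connected graph at no extra cost. Fu, Klein and Koh [FKK26] proved the case $k=3$. We obtain the multigraph version of the case $k=4$ for the vectors $2x$, where $x$ is a cycle cut point.

**Theorem 1.3.** *Given a cycle cut point $x$, one can find in polynomial time a $3$-edge-connected spanning multigraph of cost at most $2c(x)$.*

### 1.1 Algorithm

Christofides' algorithm first buys connectivity and then repairs parity. We first choose an even subgraph and then repair connectivity by doubling edges. Both steps take place inside a sparse graph.

Let $D$ contain both orientations of every edge in the support of $x$, except for arcs entering $r$. A *frame* is a set $H\subseteq D$ such that:

- **(F1)** Exactly two arcs leave $r$.
- **(F2)** For each triangle with children $X,Y$, exactly one arc goes from $X$ to $Y$ and exactly one goes from $Y$ to $X$.
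- **(F3)** For each degree cut, the arcs between its children form, ignoring directions, two disjoint spanning trees on the set of children.
- **(F4)** Exactly two arcs enter each vertex other than $r$.

When we speak of cuts, trees or degrees in $H$, we view it as an undirected multigraph with one edge per arc.

The *blocks* of a frame are the following disjoint sets. The two arcs of each triangle form one block. For each degree cut we fix a splitting as in (F3), and each arc of the cheaper tree is a block by itself. The cheaper arc leaving $r$ is also a block by itself.

Give an arc of the edge $e$ the weight $w=\frac{11}{15}c_e$ if $e$ is a bottom edge, and $w=c_e$ otherwise.

> **Algorithm 1.**
> 1. Find a frame $H$ of minimum weight $w(H)$.
> 2. Find even subgraphs $C_1,\dots,C_4$ of $H$ such that every block meets some $C_i$ in an odd number of edges.
> 3. For each nonempty $I\subseteq\{1,2,3,4\}$, let $C$ be the symmetric difference of the $C_i$ with $i\in I$. For every block disjoint from $C$, add to $C$ two copies of the cheapest edge of that block.
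> 4. Output the cheapest of these $15$ multigraphs.

### 1.2 New Techniques

#### 1.2.1 Opposite Arcs Never Form a Cut

If the two edges of a triangle formed a cut of $H$, every tour inside $H$ would cross between its children twice. Forbidding this directly means imposing $3$-edge-connectivity constraints, which we do not know how to round without loss.

We use directions instead. In a frame, both edges of any $2$-edge cut must point away from the root, while the two arcs of a triangle point in opposite directions. Frames are the common bases of two matroids, so this property comes at no cost.

Bidirecting a graph to find disjoint arborescences is due to Khuller and Vishkin [KV94], and the matroid description of disjoint arborescences is due to Edmonds (see [Sch03]). Matroid intersection has been used to choose trees for TSP in [BS21, GLL+24]. What we add is condition (F2).

#### 1.2.2 A Flow Theorem for Pairs of Edges

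Jaeger's $8$-flow theorem [Jae79] says that three even subgraphs cover any bridgeless graph. We prove an analogue for pairs of edges.

**Theorem 1.4.** *Let $H$ be a multigraph with a spanning tree $T$. Let $\mathcal B$ be a family of disjoint edge sets, each consisting of one edge of $T$ and at most one edge outside $T$. If no member of $\mathcal B$ is a cut, then one can find in polynomial time four even subgraphs such that every member of $\mathcal B$ meets at least one of them in an odd number of edges.*

Like Jaeger's proof, ours uses matroid partition. Averaging over the nonzero combinations of a few even subgraphs is a standard device for cycle covers [BJJ83]. Our two-edge blocks play the role of the removable pairs of Mömke and Svensson [MS16]. Their pairs must share a vertex, which allows a reduction to perfect matching. The two edges of a triangle may have four distinct endpoints, and Theorem 1.4 handles that case.

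## 2 Preliminaries

### 2.1 Notation

For $S\subseteq V$, the *cut* $\delta(S)$ is the set of edges with exactly one endpoint in $S$. We write $\delta_H(S)$ for the cut in a multigraph $H$, and $H[S]$ for the edges of $H$ inside $S$. For a vector $y$ and a set $F$, let $y(F)=\sum_{e\in F}y_e$. For a member $S$ of the hierarchy, $\mathcal A(S)$ is its set of children and $D_S$ is the set of arcs of $D$ that join two different children.

An edge set of $H$ is an *even subgraph* if every vertex has even degree in it. The even subgraphs form a vector space $\mathcal Z$ over $\mathbb F_2$. We use two standard facts:

- An edge set meets every even subgraph in an even number of edges if and only if it is a cut.
- If $T$ is a spanning tree, the fundamental cycles $C_g\subseteq T+g$, for $g\notin T$, form a basis of $\mathcal Z$.

### 2.2 Polyhedral Background

The base polytope of a matroid with ground set $N$ and rank function $\rho$ is
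$$\{z\ge0:\ z(F)\le\rho(F)\ \ \forall F\subseteq N,\quad z(N)=\rho(N)\}.$$
Both theorems below can be found in [Sch03]. The algorithms assume independence oracles.

**Theorem 2.1** (Matroid intersection [Edm70]). *The intersection of the base polytopes of two matroids is the convex hull of their common bases. A common base of minimum weight can be found in polynomial time.*

**Theorem 2.2** (Matroid union and partition). *The unions of $k$ independent sets of a matroid with rank function $\rho$ are the independent sets of a matroid with rank function*
$$\rho_k(F)=\min_{F'\subseteq F}\big(|F\setminus F'|+k\rho(F')\big).$$
*In particular, $F$ splits into $k$ independent sets if and only if $|F'|\le k\rho(F')$ for all $F'\subseteq F$. In polynomial time one can find such a splitting or decide that none exists.*

### 2.3 Structure of Minimum Cuts

**Fact 2.3.** *Every edge has $x_e\le1$. If $S$ is a non-singleton member of the hierarchy and $\emptyset\ne W\subseteq\mathcal A(S)$, then the edges joining different members of $W$ have total value at most $|W|-1$, with equality for $W=\mathcal A(S)$.*

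*Proof.* Let $W$ be any nonempty family of disjoint tight sets with union $U\ne V$. The edges joining different members have total value $\frac12\big(2|W|-x(\delta(U))\big)\le|W|-1$, with equality when $U$ is tight. Taking two singletons gives $x_e\le1$. ∎

**Theorem 2.4** ([CFN85, BP91]). *If $x$ is an extreme point of (1) with $m$ edges in its support, then there is a laminar family of $m$ tight subsets of $V-r$ whose cuts are linearly independent.*

## 3 Overview of Proof

Consider a triangle whose two arcs both cost $1$. A tour built from an even subgraph $C$ pays $1$ for this block if $C$ contains exactly one of the two edges, and pays $2$ otherwise. If the block is not a cut, a uniformly random $C\in\mathcal Z$ pays $\frac32$ on average. This only matches Christofides.

Theorem 1.4 shows that a space spanned by just four even subgraphs already gives the average $\frac32$ on all blocks at once. One of its $16$ combinations is the empty set, which pays $2$ everywhere. Discarding it lowers the average to
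$$\frac{16\cdot\frac32-2}{15}=\frac{22}{15}.$$
The next two theorems make this precise.

**Theorem 3.1** (Frame Theorem). *Let $z\in\mathbb R^D$ give each arc the $x$-value of its edge.*

1. *For any weights $w$, one can find in polynomial time a minimum weight frame $H$, and $w(H)\le\sum_{a\in D}w_az_a$.*
2. *In any frame, choosing one edge from each block gives a spanning tree of $V$.*
3. *No block of a frame $H$ is a cut of $H$.*

**Theorem 3.2** (Payment Theorem). *Let $H$ be a frame and let $C_1,\dots,C_4$ be as in Step 2. The $15$ multigraphs of Step 3 are tours, and their average cost is at most $w(H)$.*

We prove Theorem 3.1 in Section 4, Theorem 1.4 in Section 5, and Theorem 3.2 in Section 6. First we derive the results of the introduction.

*Proof of Theorem 1.1.* Step 1 runs in polynomial time by part 1 of Theorem 3.1. Let $T$ consist of one edge from each block. By parts 2 and 3, Theorem 1.4 applies to $H$, $T$ and the blocks, so Step 2 also runs in polynomial time.

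An edge at $r$ gives one arc of $D$, and every other support edge gives two. By Theorem 3.2 the output is a tour of cost at most
$$w(H)\le\sum_{a\in D}w_az_a=\sum_{e\in\delta(r)}c_ex_e+\frac{22}{15}\sum_{e\text{ bottom}}c_ex_e+2\sum_{e\text{ top}}c_ex_e\le\frac{22}{15}c(x)+\frac8{15}c_{\rm top}(x).\qquad∎$$

*Proof of Corollary 1.2.* Tight sets are minimum cuts of the support graph weighted by $x$. There are $O(n^2)$ of them, and they can be listed in polynomial time [DKL76]. In order of size, mark a tight set if it is a singleton or a disjoint union of two marked sets. A hierarchy without degree cuts exists exactly when $V-r$ is marked for some $r$, and the marking produces one. Now apply Theorem 1.1 with $c_{\rm top}(x)=0$.

A laminar family of nonempty subsets of an $(n-1)$-element set has at most $2n-3$ members. Equality holds only if it contains the whole set and all singletons, and every non-singleton member has two children. So by Theorem 2.4, an extreme point with $2n-3$ support edges is a cycle cut point. ∎

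*Proof of Theorem 1.3.* Take a hierarchy without degree cuts. Give each arc leaving $r$ twice its cost as weight, and every other arc its cost. Let $H$ be a minimum weight frame, and add a second copy of both arcs leaving $r$. By part 1 of Theorem 3.1, the result costs at most $2c(x)$.

Let $\emptyset\ne U\subseteq V-r$. If $U=V-r$, its cut has four edges. Otherwise, let $S$ be a minimal member of the hierarchy that meets both $U$ and its complement. One child of $S$ lies inside $U$ and the other lies outside, so $\delta_H(U)$ contains the block of $S$. By part 3 it contains a third edge. ∎

**Remark.** The only loss beyond $\frac{22}{15}$ occurs at degree cuts, where we pay for edges of the second tree but never use them for connectivity. We leave open whether the two trees of a degree cut can be chosen and paired so that parts 2 and 3 of Theorem 3.1 still hold at no extra cost. This would bound the integrality gap by $\frac{22}{15}$ for all metric instances.

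## 4 Frames

We prove the three parts of Theorem 3.1 in turn.

**Lemma 4.1.** *The frames are the common bases of two matroids on $D$, and $z$ lies in both base polytopes.*

*Proof.* Let $M_1$ be the direct sum of the following matroids, whose ground sets partition $D$:

- the uniform matroid of rank $2$ on the arcs leaving $r$;
- for each triangle with children $X,Y$, a uniform matroid of rank $1$ on the arcs from $X$ to $Y$, and another on the arcs from $Y$ to $X$;
- for each degree cut $S$, the union of two copies of the graphic matroid of the undirected multigraph $(\mathcal A(S),D_S)$.

Let $M_2$ be the direct sum, over $v\ne r$, of the uniform matroids of rank $2$ on the arcs entering $v$.

By Fact 2.3, $0\le z\le1$. On each uniform summand the total value of $z$ equals the stated rank. This follows from the degree constraints for rank $2$ and from Fact 2.3 for rank $1$. So $z$ restricts to a point in the base polytope of each uniform summand.

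Now let $S$ be a degree cut with $k$ children, and let $\rho$ be the graphic rank function on $D_S$. If $F'\subseteq D_S$ has connected components $W_1,\dots,W_m$ on $\mathcal A(S)$, then Fact 2.3 gives
$$z(F')\le\sum_i2(|W_i|-1)=2\rho(F').$$
Hence $z(F)\le|F\setminus F'|+2\rho(F')$ whenever $F'\subseteq F\subseteq D_S$. By Theorem 2.2, $z(F)\le\rho_2(F)$. Moreover $z(D_S)=2(k-1)\ge\rho_2(D_S)$. Therefore $\rho_2(D_S)=2(k-1)$, the bases of this summand are the unions of two disjoint spanning trees, and $z$ restricts to a point in its base polytope.

Thus $z$ lies in both base polytopes. The bases of $M_1$ are the sets satisfying (F1)–(F3), and the bases of $M_2$ are the sets satisfying (F4). ∎

Theorem 2.2 gives an independence oracle for $M_1$. So part 1 follows from Theorem 2.1.

**Lemma 4.2.** *Let $T$ contain exactly one edge from each block of a frame $H$, and no other edges. Then $T$ and $H\setminus T$ are spanning trees of $V$, and each of them induces a tree on every member of the hierarchy.*

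*Proof.* Let $F$ be $T$ or $H\setminus T$. For every non-singleton member $S$, the set $F\cap D_S$ is a spanning tree on $\mathcal A(S)$, by (F2) or (F3). By induction from the singletons upward, $F[S]$ is a spanning tree of $S$ for every member $S$, including $V-r$. Finally, $F$ has exactly one edge at $r$. ∎

This proves part 2. Part 3 is the next lemma.

**Lemma 4.3.** *No block of a frame $H$ is a cut of $H$.*

*Proof.* Let $\emptyset\ne U\subseteq V-r$. Since $H$ is a union of two trees, $|H[U]|\le2|U|-2$. By (F4), exactly $2|U|$ arcs have their head in $U$. So at least two arcs enter $U$ from outside. In particular, no one-edge block is a cut.

Suppose that $\delta_H(U)=\{e,f\}$ is the block of a triangle with children $X,Y$, where $e$ goes from $X$ to $Y$ and $f$ goes from $Y$ to $X$. Then both $e$ and $f$ enter $U$. By Lemma 4.2, $H[X]$ is connected, and it contains neither $e$ nor $f$. So $X$ lies entirely inside or entirely outside $U$. But $X$ contains the tail of $e$, which is outside $U$, and the head of $f$, which is inside $U$. This is a contradiction. ∎

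## 5 Parity Statements

In this section we prove Theorem 1.4. For $B\in\mathcal B$, define the linear form
$$\ell_B:\mathcal Z\to\mathbb F_2,\qquad \ell_B(C)=|B\cap C|\bmod2.$$
Since $B$ is not a cut, $\ell_B\ne0$. Many sets $B$ may have the same form, as the edges of a long path do. The key point is that the *distinct* forms cannot crowd into a small subspace.

**Lemma 5.1.** *Let $\mathcal F\subseteq\mathcal B$. If the forms $\ell_B$, $B\in\mathcal F$, are pairwise distinct and span a space of dimension $d$, then $|\mathcal F|\le4d$.*

*Proof.* Consider the matrix with rows $B\in\mathcal F$, columns $g\notin T$, and entries $\ell_B(C_g)$. The fundamental cycles form a basis of $\mathcal Z$, so the matrix has rank $d$ and its rows are distinct and nonzero. Choose a set $L$ of $d$ columns that spans the column space. Every other column is a combination of these, so the rows remain distinct and nonzero when restricted to $L$.

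The members of $\mathcal F$ are disjoint, so at most $d$ of them contain an edge of $L$. Let $R\subseteq T$ consist of the tree edges of the remaining members. It suffices to prove $|R|\le3d$.

Let $B$ be a remaining member, with tree edge $e$, and let $g\in L$. Since $C_g\subseteq T+g$ and $g\notin B$, we have $\ell_B(C_g)=1$ exactly when $e\in C_g$. Hence the sets
$$L_e=\{g\in L:e\in C_g\},\qquad e\in R,$$
are nonempty and pairwise distinct.

Let $N$ be the number of connected components of $(T\setminus R)\cup L$. The forest $T\setminus R$ has $|R|+1$ components, so
$$N\ge|R|+1-d.\tag{2}$$
If $N=1$, then $|R|\le d$ and we are done.

Otherwise, let $U$ be the vertex set of a component. The cut $\delta_{T\cup L}(U)$ is nonempty, is contained in $R$, and meets every cycle $C_g$ with $g\in L$ in an even number of edges. If it were $\{e\}$, then $L_e$ would be empty. If it were $\{e,e'\}$, then $L_e=L_{e'}$. So it has at least three edges.

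Summing over the components gives $3N\le2|R|$. Together with (2), this yields $|R|\le3d-3$. ∎

*Proof of Theorem 1.4.* Let $\Phi$ be the set of distinct forms among the $\ell_B$. By Lemma 5.1, every subset of $\Phi$ has size at most four times its rank. By Theorem 2.2, we can split $\Phi$ into four linearly independent sets $\Phi_1,\dots,\Phi_4$.

By independence, the linear system "$\ell(C)=1$ for all $\ell\in\Phi_i$" has a solution $C_i\in\mathcal Z$, which Gaussian elimination finds. Every $B\in\mathcal B$ has $\ell_B\in\Phi_i$ for some $i$, and then $|B\cap C_i|$ is odd. ∎

## 6 Payment

In this section we prove Theorem 3.2.

Each multigraph of Step 3 is an even subgraph together with doubled edges, so all its degrees are even. It contains an edge from every block, so it is connected and spanning by Lemma 4.2. Hence it is a tour.

For an edge $e$ of $H$, let $\varphi(e)\in\mathbb F_2^4$ have $i$th coordinate $1$ exactly when $e\in C_i$. Choose $\lambda$ uniformly from the $15$ nonzero vectors of $\mathbb F_2^4$ and put $C=\sum_i\lambda_iC_i$. Then $e\in C$ exactly when $\langle\lambda,\varphi(e)\rangle=1$. So
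$$\mathbb P[e\in C]=\tfrac8{15}\ \text{ if }\varphi(e)\ne0,\qquad \mathbb P[e\in C]=0\ \text{ if }\varphi(e)=0.\tag{3}$$
Step 2 guarantees that $\sum_{e\in B}\varphi(e)\ne0$ for every block $B$. We bound the expected cost of each part of the frame separately.

### 6.1 Bottom Edges

**Lemma 6.1.** *The expected cost of the tour on the block $\{e,f\}$ of a triangle is at most $\frac{11}{15}(c_e+c_f)$.*

*Proof.* We know that $\varphi(e)\ne\varphi(f)$. Let $m=\min\{c_e,c_f\}$.

**Case 1: both vectors are nonzero.** Then they are linearly independent, so exactly three nonzero vectors $\lambda$ are orthogonal to both. Thus $C$ misses the block with probability $\frac3{15}$. By (3), the expected cost is
$$\tfrac8{15}(c_e+c_f)+\tfrac3{15}\cdot2m\le\tfrac{11}{15}(c_e+c_f).$$

**Case 2: one vector is zero, say $\varphi(f)=0$.** Then $f$ is never in $C$, and $C$ misses the block with probability $\frac7{15}$. Since $14m\le3c_e+11c_f$, the expected cost is
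$$\tfrac8{15}c_e+\tfrac7{15}\cdot2m\le\tfrac{11}{15}(c_e+c_f).\qquad∎$$

### 6.2 Top Edges and Root Edges

**Lemma 6.2.** *Let $F,F'$ be the two trees of a degree cut, or the two one-arc sets at $r$, where the edges of $F$ are the blocks. The expected cost of the tour on $F\cup F'$ is at most $c(F)+c(F')$.*

*Proof.* Each $e\in F$ is a block, so $\varphi(e)\ne0$. It is used once with probability $\frac8{15}$ and twice otherwise, that is, $\frac{22}{15}$ times in expectation. An edge of $F'$ is used only when it lies in $C$, which happens with probability at most $\frac8{15}$. Since $c(F)\le c(F')$, the expected cost is at most
$$\tfrac{22}{15}c(F)+\tfrac8{15}c(F')\le c(F)+c(F').\qquad∎$$

The edge sets in Lemmas 6.1 and 6.2 partition $H$, and each bound equals the $w$-weight of the corresponding set. Summing them proves Theorem 3.2. ∎
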